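\documentclass{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Hf}{\mathcal{H}}
\newcommand{\gb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\newcommand{\LS}{\operatorname{LS}}
\newcommand{\GF}{\operatorname{GF}}
\newcommand{\Tr}{\operatorname{Tr}}
\title{A computer-free construction\\of a series of large sets of subspace designs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kiermaier, Laue and Wassermann proved that a large set $\LS_2[3](2,k,v)$ exists whenever $v\ge 8$, $0\le k\le v$ and $2\le (v \bmod 6)<(k\bmod 6)$.
Their proof starts from an $\LS_2[3](2,3,8)$ and an $\LS_2[3](2,4,8)$, each found by a computer search.

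We give a self-contained proof that can be checked by hand.
Both initial large sets are obtained from one pair of disjoint $2$-$(7,3,8)_2$ designs by adjoining a point.
A short induction, following the known recursion, then yields the whole series.
\end{abstract}

\section{Introduction}
Let $V$ be a $v$-dimensional vector space over $\GF(q)$.
A \emph{$t$-$(v,k,\lambda)_q$ design} is a set of $k$-dimensional subspaces of $V$ (\emph{$k$-subspaces} for short) that covers every $t$-subspace exactly $\lambda$ times.
Its members are called \emph{blocks}.
If $N$ designs with the same parameters partition the set of all $k$-subspaces, they form a \emph{large set} $\LS_q[N](t,k,v)$.

Nontrivial designs with $t=2$ go back to Thomas \cite{Tho87}.
Braun, Kohnert, \"Osterg\aa rd and Wassermann \cite{BKOW14} found an $\LS_2[3](2,3,8)$ by computer and described it by $381$ orbit representatives.
Kiermaier, Laue and Wassermann \cite{KLW} found an $\LS_2[3](2,4,8)$, again by computer, with about a thousand representatives.
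From these two large sets and the theory of joins in \cite{BKKL} they deduced the following result.
Here $\bar n\in\{0,\ldots,5\}$ is the residue of $n$ modulo $6$.

\begin{theorem}[\cite{KLW}]\label{thm:series}
An $\LS_2[3](2,k,v)$ exists for all integers $v\ge 8$ and $0\le k\le v$ with $2\le\bar v<\bar k\le 5$.
\end{theorem}

In this article, both computer constructions are replaced by direct ones in $\GF(2^7)\oplus\GF(2)$.
Some finite checking remains.
It concerns the lines of fifteen planes in $\GF(2^7)$, and all the data and sums are displayed.
No result on designs is used without proof.

Several ingredients come from earlier work.
Counting incidences between orbits is the method of Kramer and Mesner \cite{KM76}.
The normalizer of a Singer cycle in dimension $7$ was used by Miyakawa, Munemasa and Yoshiara \cite{MMY95}.
The closest construction is that of Kiermaier and Laue \cite[Theorem~14]{KL15}, which raises the dimension by taking \emph{all} lifts of the blocks of a design.
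From a $2$-$(7,3,8)_2$ design and its dual it produces a $2$-$(8,4,168)_2$ design.
The new step is to take only part of the subspaces belonging to a few orbits of planes, which lets us reach the required indices $217$ and $21$.
The passage from $v=8$ to general $v$ is not new.
It is the argument of \cite{BKKL,KLW}, modelled on \cite{Aj96}, in a condensed form.

\section{Preliminaries}
From now on $q=2$, and $\gb nk$ is the number of $k$-subspaces of an $n$-dimensional space.
Subspaces of dimension $1,2,3,4$ are called \emph{points}, \emph{lines}, \emph{planes} and \emph{solids}.
Points are identified with nonzero vectors.

For a complex function $f$ on the $k$-subspaces of $V$ and a subspace $T$, put $f[T]=\sum_{K\ge T}f(K)$.
If $\dim T=s\le t\le k$, double counting gives
\begin{equation}\label{eq:count}
\gb{k-s}{t-s}\,f[T]=\sum_{T'\ge T,\ \dim T'=t}f[T'].
\end{equation}
We call $f$ \emph{$t$-balanced} if $f[T]=0$ whenever $\dim T\le t$.
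Let $\omega$ be a primitive third root of unity.
For integers $a,b,c$ we have $a+b\omega+c\omega^2=0$ if and only if $a=b=c$.
So by \eqref{eq:count}, an $\LS_2[3](t,k,v)$ is the same as a $t$-balanced function with values in $\{1,\omega,\omega^2\}$.
We allow $t=-1$, where the condition is empty.

Restricting such a function to the subspaces through a point and factoring out that point gives the \emph{derived} $\LS_2[3](t-1,k-1,v-1)$.
The next lemma is Suzuki's \cite[Lemma~4.2]{Suz90}, with weights.
It shows that orthogonal complements turn an $\LS_2[3](2,k,v)$ into an $\LS_2[3](2,v-k,v)$.

\begin{lemma}[Duality]\label{lem:dual}
Let $2\le k\le v-2$ and $f[T]=\lambda$ for all lines $T$.
Then $\sum_{K\le W}f(K)=\lambda\gb{v-k}2/\gb k2$ for every subspace $W$ of codimension $2$.
\end{lemma}

\begin{proof}
For $j=0,1,2$, let $n_j$ be the sum of $f(K)$ over all $K$ with $\dim(K\cap W)=k-j$.
Then
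\[
\sum_{j=0}^2\gb{k-j}{i}n_j=\sum_{T\le W,\ \dim T=i}f[T]\qquad(i=0,1,2).
\]
By \eqref{eq:count}, the right hand sides do not depend on $W$.
The system is nonsingular, because $\gb mi$ is a polynomial of degree $i$ in $2^m$.
Hence $n_0$ does not depend on $W$.
Summing over all $W$ and over all lines gives $n_0\gb v2=f[0]\gb{v-k}2$ and $\lambda\gb v2=f[0]\gb k2$.
\end{proof}

The following is a version of the Basic Lemma of \cite{BKKL}.

\begin{lemma}[Products]\label{lem:prod}
Let $W\le V$.
Let $f$ be a $t_1$-balanced function on the $k_1$-subspaces of $W$, and $g$ a $t_2$-balanced function on the $k_2$-subspaces of $V/W$.
For a $(k_1+k_2)$-subspace $K$ of $V$, put
\[
h(K)=f(K\cap W)\,g\bigl((K+W)/W\bigr)
\]
if $\dim(K\cap W)=k_1$, and $h(K)=0$ otherwise.
Then $h$ is $(t_1+t_2+1)$-balanced.
\end{lemma}

\begin{proof}
Let $\dim T\le t_1+t_2+1$, and put $T_1=T\cap W$ and $T_2=(T+W)/W$.
Fix a $k_1$-subspace $K_1\ge T_1$ of $W$ and a $k_2$-subspace $K_2/W\ge T_2$ of $V/W$.
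The subspaces $K\ge T$ with $K\cap W=K_1$ and $K+W=K_2$ correspond to the complements of $W/K_1$ in $K_2/K_1$ that contain $(T+K_1)/K_1$.
This last space meets $W/K_1$ trivially, so there are $c=2^{(\dim W-k_1)(k_2-\dim T_2)}$ such complements.
Hence $h[T]=c\,f[T_1]\,g[T_2]$.
As $\dim T_1+\dim T_2=\dim T$, we have $\dim T_1\le t_1$ or $\dim T_2\le t_2$, and the product vanishes.
\end{proof}

\section{Two disjoint $2$-$(7,3,8)_2$ designs}
Let $U=\GF(2^7)=\GF(2)(\alpha)$ with $\alpha^7=\alpha+1$.
Let $S$ be the group of multiplications by nonzero elements, $\phi$ the map $u\mapsto u^2$, and $G=S\langle\phi\rangle$, a group of order $127\cdot 7=889$.
Orbits are written $P^S$ and $P^G$.
Since $127$ is prime, the $S$-orbit of any subspace other than $0$ and $U$ has length $127$.

We describe a subspace by the exponents $d\in\mathbb Z_{127}$ of its points $\alpha^d$.
Then $S$ acts by translation and $\phi$ by doubling.
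The sets
\[
X=\{0,1,7\},\qquad Y=\{0,5,54\},\qquad Z=\{0,9,90\}
\]
are lines, since $1+\alpha=\alpha^7$, $1+\alpha^5=\alpha^{54}$ and $1+\alpha^9=\alpha^{90}$.
Translating each of their points to $0$ and doubling repeatedly produces Table~\ref{tab:lines}, which lists all $63$ lines $\{0,d,e\}$.

To look up an arbitrary line, subtract one of its exponents from the other two.
The letter of the resulting row is the \emph{class} of the line.
Class and column do not depend on the chosen exponent, and together they label the $21$ orbits of $S$ on lines.
The map $\phi$ preserves the class and adds $1$ to the column modulo $7$.
So each class is a $G$-orbit of length $889$.

\begin{table}[htbp]
\centering\small
\caption{The pairs $d,e$ with $1+\alpha^d=\alpha^e$}\label{tab:lines}
$\begin{array}{c|ccccccc}
 &0&1&2&3&4&5&6\\\hline
X_1&1,7&2,14&4,28&8,56&16,112&32,97&64,67\\
X_2&6,126&12,125&24,123&48,119&96,111&65,95&3,63\\
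X_3&120,121&113,115&99,103&71,79&15,31&30,62&60,124\\\hline
Y_1&5,54&10,108&20,89&40,51&80,102&33,77&66,27\\
Y_2&49,122&98,117&69,107&11,87&22,47&44,94&88,61\\
Y_3&78,73&29,19&58,38&116,76&105,25&83,50&39,100\\\hline
Z_1&9,90&18,53&36,106&72,85&17,43&34,86&68,45\\
Z_2&118,81&109,35&91,70&55,13&110,26&93,52&59,104\\
Z_3&46,37&92,74&57,21&114,42&101,84&75,41&23,82
\end{array}$
\end{table}

Put $E_X=\{2^i : i\in\mathbb Z_7\}$ and $E_Y=\{11\cdot2^i : i\in\mathbb Z_7\}$.
The seven images of the line $\{1,2,8\}$ under $\langle\phi\rangle$ cover all pairs in $E_X$, and those of $\{11,22,98\}$ cover all pairs in $E_Y$.
So both sets are planes.
The orbit $E_X^S$ covers each line of class $X$ once and no other line.
The same holds for $E_Y^S$ and class $Y$.

Table~\ref{tab:planes} defines thirteen more planes $P_j=\{0,1,7,a,b,c,d\}$.
Their lines are
\[
\{0,1,7\},\ \{0,a,b\},\ \{0,c,d\},\ \{1,a,c\},\ \{1,b,d\},\ \{7,a,d\},\ \{7,b,c\},
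\]
and the table records the columns of these lines, one digit per line.
No shift of the digits modulo $7$ takes a row to another row, and no nonzero shift fixes a row.
Hence the orbits $P_j^G$ are distinct and have length $889$.
(The union of $P_1^G$, $P_{12}^G$ and $P_{13}^G$ is the design of Thomas \cite{Tho87}.)

\begin{table}[htbp]
\centering\small
\caption{The planes $P_j$ and the columns of their lines}\label{tab:planes}
$\begin{array}{r|l|lll|c}
j&a,b,c,d&X&Y&Z&\text{profile}\\\hline
1&2,14,8,56&00013&0&3&(5,1,1)\\
2&9,90,57,21&013&25&02&(3,2,2)\\
3&10,108,91,70&06&12&024&(2,2,3)\\
4&58,38,22,47&04&234&02&(2,3,2)\\
5&5,54,29,19&012&014&1&(3,3,1)\\
6&17,43,113,115&014&1&234&(3,1,3)\\
7&33,77,98,117&05&135&24&(2,3,2)\\
8&11,87,109,35&02&134&15&(2,3,2)\\
9&59,104,39,100&025&26&56&(3,2,2)\\
10&69,107,46,37&05&26&026&(2,2,3)\\
11&18,53,44,94&0&35&0145&(1,2,4)\\
12&93,52,75,41&0&3&15556&(1,1,5)\\
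13&40,51,101,84&0&35556&4&(1,5,1)
\end{array}$
\end{table}

We shall often use the following double count.
If the orbits of a subspace $K$ and a line $T$ under some group have equal length, then the orbit of $K$ covers $T$ once for each line of $K$ in the orbit of $T$.
We say that a set of subspaces has \emph{profile} $(x,y,z)$ if it covers every line of class $X$, $Y$, $Z$ exactly $x$, $y$, $z$ times, respectively.
The last column of Table~\ref{tab:planes} is thus the profile of $P_j^G$.

\begin{lemma}\label{lem:seven}
There are disjoint $2$-$(7,3,8)_2$ designs $\D_1$ and $\D_2$ on $U$ such that $P_4^G\subseteq\D_2$ and neither design meets $P_j^G$ for $j\in\{1,5,11,12,13\}$.
\end{lemma}

\begin{proof}
A row $(P,I)$ of Table~\ref{tab:designs} stands for the union of the orbits $(\phi^iP)^S$ with $i\in I$.
Its $21$ digits say how often this union covers a line of each class in the columns $0,\ldots,6$.
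For $P=P_j$, they are found by adding each $i\in I$ to the digits in Table~\ref{tab:planes} and counting.
In both parts of the table, the digits in every position add up to $8$.
No orbit occurs in both parts.
\end{proof}

\begin{table}[htbp]
\centering\small
\caption{The designs $\D_1$ and $\D_2$}\label{tab:designs}
$\begin{array}{c|ll|ccc}
&P&I&X&Y&Z\\\hline
\D_1&P_2&3,4,6&2011212&0210111&0101112\\
&P_3&1,3,5,6&1111121&2111111&2213031\\
&P_6&0&1100100&0100000&0011100\\
&P_7&1,2,4,5&1121111&2122122&1111112\\
&P_8&0,1,2,3,6&1222111&2123322&2211211\\
&P_9&1,3,4,6&0312213&1112021&1121111\\
&P_{10}&0,2,5&2011020&1110201&2120211\\\hline
\D_2&P_2&1,5&0210111&1002001&1101010\\
&P_3&0,2,4&1111101&0111111&1120302\\
&P_4&0,\ldots,6&2222222&3333333&2222222\\
&P_6&1,\ldots,6&2233233&1011111&3322233\\
&P_8&4,5&1000111&1210011&0011011\\
&P_9&2,5&2011110&1100200&1101100\\
&P_{10}&3&0101000&0010010&0011010\\
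&E_Y&0&0000000&1111111&0000000
\end{array}$
\end{table}

In the next two sections $V=U\oplus\langle p\rangle$, and $G$ acts on $V$ fixing $p$.
To obtain an $\LS_2[3](2,k,8)$ it suffices to find two disjoint designs with $\lambda=\frac13\gb6{k-2}$, as the remaining $k$-subspaces form a third one.
For $k=4$ this means $\lambda=217$, and for $k=3$ it means $\lambda=21$.

\section{An $\LS_2[3](2,4,8)$}
A solid of $V$ either lies in $U$ or meets $U$ in a plane.
Solids of the first kind are the orthogonal complements $P^\perp$ of the planes of $U$ with respect to the trace form $\Tr(uw)$.

Let $H$ be the kernel of $\Tr\colon U\to\GF(2)$.
By Newton's identities, $H$ contains $\alpha,\ldots,\alpha^6$.
It therefore contains $\alpha^9=\alpha^2+\alpha^3$, $\alpha^{11}=\alpha^4+\alpha^5$, $\alpha^{15}=\alpha+\alpha^3$, $\alpha^{29}=\alpha+\alpha^5$, $\alpha^{55}=\alpha+\alpha^6$ and $\alpha^{23}=\alpha^9+\alpha^{11}$.
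So the points of $H$ are the first entries of the pairs in Table~\ref{tab:lines}, and the nine rows give the orbits of $\langle\phi\rangle$ on them.

\begin{lemma}\label{lem:inside}
The sets $\mathcal A_1=\{P^\perp : P\in\D_1\cup P_1^G\}$ and $\mathcal A_2=\{P^\perp : P\in\D_2\cup P_{13}^G\}$ have the profiles $(57,49,49)$ and $(49,57,49)$.
\end{lemma}

\begin{proof}
Let $(E,e)$ be $(E_X,\alpha)$ or $(E_Y,\alpha^{11})$.
The product of two points of $E$ is conjugate under $\langle\phi\rangle$ to $e$, $e^3$, $e^5$ or $e^9$, and these lie in $H$.
Hence $E^\perp=E+\GF(2)$.
The $35$ lines of this solid form five orbits under $\langle\phi\rangle$.
They are represented by one line of $E$ and the four lines through $e$ outside $E$:
\[
\langle e,e^2\rangle,\quad\langle e,1\rangle,\quad\langle e,1+e^2\rangle,\quad\langle e,1+e^4\rangle,\quad\langle e,1+e^{16}\rangle.
\]
Their classes are $X,X,Z,Y,X$ for $E_X$ and $Y,Y,Z,Y,X$ for $E_Y$.
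The complements of the planes in $E^S$ form the orbit $(E^\perp)^S$, which therefore has profile $(3,1,1)$ or $(1,3,1)$, respectively.

Give weight $1$ to the planes in $\D_1\cup P_1^G$ and weight $-4$ to those in $E_X^S$.
Then every line of $U$ is covered with total weight $9$.
By Lemma~\ref{lem:dual}, the complements cover every line with total weight $45$.
So $\mathcal A_1$ has profile $(45,45,45)+4\,(3,1,1)$.
The same argument with $E_Y$ applies to $\mathcal A_2$.
\end{proof}

A plane $Q\le U$ has $16$ \emph{extensions}, the solids $Q+\langle w+p\rangle$ with $w+Q\in U/Q$.
If $Q\le H$, then $\Tr(w)$ takes each value on eight of them.
The following translates $Q_j$ of the planes $P_j$ lie in $H$.
\[
\begin{array}{l|l|l}
&\text{exponents}&\text{their rows in Table~\ref{tab:lines}}\\\hline
Q_5=P_5+109&1,11,116,36,109,110,114&X_1\,Y_2\,Y_3\,Z_1\,Z_2\,Z_2\,Z_3\\
Q_{11}=P_{11}+91&8,98,58,17,91,109,92&X_1\,Y_2\,Y_3\,Z_1\,Z_2\,Z_2\,Z_3\\\hline
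Q_4=P_4+10&32,48,10,11,17,68,57&X_1\,X_2\,Y_1\,Y_2\,Z_1\,Z_1\,Z_3\\
Q_{13}=P_{13}+8&8,48,15,9,59,109,92&X_1\,X_2\,X_3\,Z_1\,Z_2\,Z_2\,Z_3\\\hline
Q_1=P_1+4&4,6,12,60,5,11,18&X_1\,X_2\,X_2\,X_3\,Y_1\,Y_2\,Z_1\\
Q_{12}=P_{12}+16&16,17,68,91,109,23,57&X_1\,Z_1\,Z_1\,Z_2\,Z_2\,Z_3\,Z_3
\end{array}
\]
For a point $u$ of $U$, let $m_j(u)$ be the number of $i\in\mathbb Z_7$ with $\phi^i(u)\in Q_j$.
This is $0$ for $u\notin H$, and otherwise it is the number of points of $Q_j$ in the row of $u$.
Thus
\begin{equation}\label{eq:match}
m_5=m_{11},\qquad m_4+m_{13}=m_1+m_{12},\qquad \sum_{u\ne0}m_j(u)=49.
\end{equation}
For $\varepsilon\in\GF(2)$, let $\Hf_j^\varepsilon$ consist of the eight extensions of $Q_j$ with $\Tr(w)=\varepsilon$ and all their images under $G$.
As $Q_j$ has trivial stabilizer, $\Hf_j^\varepsilon$ contains exactly eight extensions of every plane in $P_j^G$.

\begin{proposition}\label{prop:four}
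The sets
\begin{align*}
\B_1&=\mathcal A_1\cup\{\text{extensions of planes in }\D_1\}\cup\Hf_5^0\cup\Hf_{11}^1,\\
\B_2&=\mathcal A_2\cup\{\text{extensions of planes in }\D_2\setminus P_4^G\}\cup\Hf_4^0\cup\Hf_{13}^0\cup\Hf_1^1\cup\Hf_{12}^1
\end{align*}
are disjoint $2$-$(8,4,217)_2$ designs.
Hence an $\LS_2[3](2,4,8)$ exists.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:seven}, all the listed parts are pairwise disjoint.
On the lines of $U$, the profiles of $\B_1$ and $\B_2$ are
\begin{align*}
(57,49,49)+16\,(8,8,8)+8\,(4,5,5)&=(217,217,217),\\
(49,57,49)+16\,(6,5,6)+8\,(9,10,9)&=(217,217,217).
\end{align*}

Any other line has the form $T=\langle u,w+p\rangle$ with $u,w\in U$ and $u\neq0$.
The solids through $T$ are the extensions $P+T$, one for each plane $P\le U$ through $u$.
The point $u$ lies on $8\cdot63/3=168$ planes of $\D_1$ and on $168-49=119$ planes of $\D_2\setminus P_4^G$.

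The blocks of $\Hf_j^\varepsilon$ through $T$ correspond to the elements $g\in G$ with $g(u)\in Q_j$ and $\Tr(g(w))=\varepsilon$.
Write $g(x)=\phi^i(cx)$.
Since $\phi$ preserves the trace, the number of these blocks is
\[
\sum_{c\ne0,\ \Tr(cw)=\varepsilon}m_j(cu).
\]
By \eqref{eq:match}, the sums for $\Hf_5^0$ and $\Hf_{11}^1$ add up to $\sum_{c\ne0}m_5(cu)=49$.
Likewise, the four sums for $\B_2$ add up to $\sum_{c\ne0}(m_4+m_{13})(cu)=98$.
Finally, $168+49=119+98=217$.
\end{proof}

\section{An $\LS_2[3](2,3,8)$}
A \emph{lift} of a subspace $P\le U$ is a subspace $K=\{u+\ell(u)p : u\in P\}$, where $\ell$ is a linear form on $P$.
It is determined by $P$ and $K\cap U=\ker\ell$.
Every subspace of $V$ not containing $p$ is a lift of a unique subspace of $U$.

Let $T$ be a lift of a line $L$.
If $T=L$, its \emph{type} is $X_0$, $Y_0$ or $Z_0$, according to its class.
Otherwise $T\cap U$ is a point of $L$.
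We then subtract the exponent of this point from the other two exponents of $L$, and the type of $T$ is the row of Table~\ref{tab:lines} containing the resulting pair.
Each of the twelve types is a $G$-orbit of length $889$.

Table~\ref{tab:lifts} lists two sets of eight lifts of planes, with the numbers of their lines of the types $X_0,\ldots,X_3$, $Y_0,\ldots,Y_3$ and $Z_0,\ldots,Z_3$.
For example, the first lift contains $\{0,1,7\}$, of type $X_0$.
Its other lines are lifts of
\[
\{0,18,53\},\ \{0,44,94\},\ \{1,18,44\},\ \{1,53,94\},\ \{7,18,94\},\ \{7,53,44\},
\]
and subtracting the first exponent gives the types $Z_1,Y_2,Z_1,Z_2,Y_2,Z_3$.
Since each $P_j$ has trivial stabilizer, the sixteen lifts lie in distinct $G$-orbits of length $889$.
Let $\mathcal L_1$ and $\mathcal L_2$ be the unions of the orbits on the left and on the right.

\begin{table}[htbp]
\centering\small
\caption{Lifts $K$ of planes $P$ and the types of their lines}\label{tab:lifts}
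$\begin{array}{ll|ccc||ll|ccc}
P&K\cap U&X&Y&Z&P&K\cap U&X&Y&Z\\\hline
P_{11}&0,1,7&1000&0020&0211&P_5&P_5&3000&3000&1000\\
P_{11}&1,18,44&0010&0002&1120&P_5&0,19,29&0102&1101&0010\\
P_{11}&7,18,94&0001&1100&0121&P_1&0,8,56&1211&0001&0100\\
P_{11}&P_{11}&1000&2000&4000&P_1&1,2,8&1040&0100&0010\\
P_5&0,1,7&1110&0111&0100&P_{12}&0,52,93&0100&0001&1013\\
P_5&0,5,54&0210&1101&0001&P_{12}&7,52,75&0001&0001&1211\\
P_1&0,2,14&1211&0100&0001&P_{13}&0,84,101&0100&0311&1000\\
P_1&7,8,14&1013&0010&0001&P_{13}&7,40,84&0001&1040&0100\\\hline
\mathcal L_1&\text{sum}&5555&4444&5555&\mathcal L_2&\text{sum}&5555&5555&4444
\end{array}$
\end{table}

\begin{proposition}\label{prop:three}
The sets
\begin{align*}
&\{\text{lifts of planes in }\D_1\}\cup\mathcal L_1\cup\{L+\langle p\rangle : L\text{ a line of class }Y\},\\
&\{\text{lifts of planes in }\D_2\}\cup\mathcal L_2\cup\{L+\langle p\rangle : L\text{ a line of class }Z\}
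\end{align*}
are disjoint $2$-$(8,3,21)_2$ designs.
Hence an $\LS_2[3](2,3,8)$ exists.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:seven}, the six parts are pairwise disjoint.
A line $\langle u,p\rangle$ with $u\in U$ lies in no lift.
It is covered $21$ times, because $u$ lies on $21$ lines of each class.

Any other line $T$ is a lift of a line $L$.
It lies in exactly two lifts of each plane through $L$, so the first part of either set covers it $16$ times.
By Table~\ref{tab:lifts}, the other two parts together cover it $5+0$ or $4+1$ times.
\end{proof}

\section{The infinite series}
\begin{proof}[Proof of Theorem~\ref{thm:series}]
Call $(k,v)$ \emph{good} if it satisfies the hypothesis of the theorem.
If $(k,v)$ is good, then so is $(v-k,v)$, because $\overline{v-k}=6+\bar v-\bar k$.
We use induction on $v$.

Propositions~\ref{prop:four} and~\ref{prop:three} and Lemma~\ref{lem:dual} settle the pairs $(3,8)$, $(4,8)$ and $(5,8)$.
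Next, apply Lemma~\ref{lem:prod} with a hyperplane $W$, $g=1$ and $t_2=-1$, once for $k_2=0$ and once for $k_2=1$.
Adding the two functions combines an $\LS_2[3](2,k,v-1)$ and an $\LS_2[3](2,k-1,v-1)$ into an $\LS_2[3](2,k,v)$, as in \cite[Corollary~20]{KL15}.
This settles $(4,9)$, $(5,9)$ and $(5,10)$.

All other good pairs have $v\ge14$, and by Lemma~\ref{lem:dual} we may suppose $v-k\ge7$.
Fix subspaces $V_0<V_1<\dots<V_v=V$ with $\dim V_n=n$.
For a $k$-subspace $K$, the number $n-\dim(K\cap V_n)$ grows from $0$ to $v-k$ in steps of $0$ or $1$, so it passes from $5$ to $6$ exactly once.
Hence the $k$-subspaces are partitioned into the sets
\[
\mathcal K_i=\{K : K\cap V_{i+6}\text{ is an $i$-subspace of }V_{i+5}\},\qquad 0\le i\le k.
\]
It suffices to find, for each $i$, an $\LS_2[3](t_1,i,i+5)$ and an $\LS_2[3](t_2,k-i,v-i-6)$ with $t_1+t_2=1$.
Indeed, place the first on $V_{i+5}$ and extend it by zero to the $i$-subspaces of $W=V_{i+6}$, which keeps it $t_1$-balanced.
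Place the second on $V/W$.
Lemma~\ref{lem:prod} gives a $2$-balanced function with values in $\{1,\omega,\omega^2\}$ on $\mathcal K_i$ and value $0$ elsewhere.
The sum of these functions over $i$ is an $\LS_2[3](2,k,v)$.

Write $i=j+r$ with $r=\bar\imath$.
If $r\ge3$, then $(i,i+5)$ is good and $i+5<v$, so we can take $t_1=2$ and $t_2=-1$.
Now let $r\le2$.
Since $j\le k-\bar k\le k-3$, the pairs $(j+3,j+8)$ and $(k-j,v-j-6)$ are good, and their second entries are less than $v$.
By induction, both large sets exist.
Deriving the first $3-r$ times and the second $r$ times gives the required large sets with $t_1=r-1$ and $t_2=2-r$.
\end{proof}

\end{document}
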